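\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{A short proof of the variance inequalities\\ for Pitman estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short, self-contained proof is given of the inequality of Kagan, Yu, Barron
and Madiman between the variance of the Pitman estimator for a convolution of
$N$ populations and the variances for convolutions of $m$ of them. The proof
rests on the observation that an equivariant estimator stays equivariant when
part of the noise is averaged out. It needs neither the variance drop lemma nor
the ANOVA decomposition nor any formula for the Pitman estimator, and no moment
condition is involved. The multivariate and polynomial versions have the same
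proof. The inequality for pooled samples and the monotonicity of $n\var(t_n)$
are also recovered, the latter with a corrected condition for equality.
\end{abstract}

\section{Introduction}

The purpose of this paper is to derive the main inequality of Kagan, Yu, Barron
and Madiman \cite{KYBM} directly from the definition of the Pitman estimator.

Let $(x_1,\ldots,x_n)$ be a sample from a population $F(x-\theta)$. A Borel
function $t:\mathbb R^n\to\mathbb R$ is an \emph{equivariant} estimator of
$\theta$ if
\[
t(u_1+c,\ldots,u_n+c)=t(u_1,\ldots,u_n)+c
\qquad\text{for all } u\in\mathbb R^n,\ c\in\mathbb R .
\]
Its variance does not depend on $\theta$, so we take $\theta=0$ throughout. The
\emph{Pitman estimator} $t_n$ is the equivariant estimator of least variance,
normalized to have mean zero. It exists as soon as some equivariant $t$ has
finite variance: all the others differ from $t$ by functions of the residuals
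$R=(x_1-\bar x,\ldots,x_n-\bar x)$, and so $t-E(t\,|\,R)$ is optimal. This is
the case, in particular, when $F$ has finite variance. If there is no such $t$,
we put $\var(t_n)=\infty$.

In Section~\ref{sec:convolve} we prove the main inequality
\cite[Theorem 1]{KYBM},
\[
\var(t_n)\ \geq\ \frac{1}{\binom{N-1}{m-1}}\sum_{|\s|=m}\var(t_{\s,n}),
\]
where $t_n$ corresponds to $F_1*\cdots*F_N$ and $t_{\s,n}$ to the convolution
of the $F_k$ with $k\in\s\subset\{1,\ldots,N\}$. The idea is to make a
competitor to $t_{\s,n}$ out of $t_n$, by averaging over the summands that are
not in $\s$. That section can be read on its own.

The remaining sections are complements. Section~\ref{sec:combine} treats the
inequality for pooled samples \cite[Theorem 3]{KYBM}, and
Section~\ref{sec:monot} its corollary
\[
(n+1)\var(t_{n+1})\leq n\var(t_n),
\]
together with the case of equality. Section~\ref{sec:ext} covers multivariate
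and polynomial estimators, and Section~\ref{sec:discuss} compares the proof
with the original one.

\subsection{Related literature}

The case $m=1$ of the main inequality is due to Kagan \cite{Kag02}. It is a
small sample counterpart of Stam's inequality \cite{Sta59} for the Fisher
information, and it can be proved by regarding $t_n$ as an equivariant estimator
of a sum of location parameters (see \cite[Section 3]{KYBM}). The case of
general $m$ corresponds to the inequalities of Artstein, Ball, Barthe and Naor
\cite{ABBN} and of Madiman and Barron \cite{MB07}. Its proof in \cite{KYBM}
quotes the variance drop lemma, which goes back to Hoeffding \cite{Hoe48} and
is proved in \cite{MB07} through the ANOVA decomposition. The monotonicity of
$n\var(t_n)$ also appears in the thesis of Yu \cite{Yu08}.

The work closest in method to the present one is that of Courtade \cite{Cou18}.
For a function $T$ of independent $X_1,\ldots,X_N$ and a family of sets $\s$
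that covers no index more than $r$ times, he proves
\begin{equation}\label{eq:shearer}
\sum_{\s}\var\{E(T\,|\,X_k,\ k\in\s)\}\leq r\var(T)
\end{equation}
by linearizing Shearer's inequality for relative entropy. He applies
\eqref{eq:shearer} to functions of sums in order to bound Poincar\'e constants
of convolutions, and he shows that it implies the variance drop lemma and the
maximal correlation inequality of Dembo, Kagan and Shepp \cite{DKS}.

None of these results is assumed below. The second half of our proof amounts to
a direct verification of \eqref{eq:shearer}, and no novelty is claimed for that
half. Its martingale differences are those of the usual proof of the
Efron--Stein inequality (see \cite[Section III]{RS15}), and ordering the indices
and then counting is the pattern of the Llewellyn--Radhakrishnan proof of
Shearer's lemma (see \cite[Section 2.8]{Gal14}). Averaging an estimator over
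independent noise is the familiar Rao--Blackwell device. What is added here is
that this device preserves equivariance, and that the main inequality therefore
needs nothing about Pitman estimators beyond their minimality.

\section{Convolving samples: the main inequality}
\label{sec:convolve}

Let $\x_k=(x_{k1},\ldots,x_{kn})$, $k=1,\ldots,N$, be independent samples from
$F_1,\ldots,F_N$. For a nonempty $\s\subset\{1,\ldots,N\}$, the vector
$\sum_{k\in\s}\x_k$ is a sample from the convolution $F_\s$ of the $F_k$,
$k\in\s$. Write $t_{\s,n}$ for the Pitman estimator from a sample of size $n$
from $F_\s(x-\theta)$, and $t_n$ for the one with $\s=\{1,\ldots,N\}$.

\begin{theorem}\label{thm:convolve}
For arbitrary $F_1,\ldots,F_N$, any $n\geq1$ and any $1\leq m\leq N$,
\begin{equation}\label{eq:main}
\var(t_n)\ \geq\ \frac{1}{\binom{N-1}{m-1}}\sum_{|\s|=m}\var(t_{\s,n}).
\end{equation}
\end{theorem}

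\begin{proof}
We may assume that $T=t_n(\x_1+\cdots+\x_N)$ has finite variance. Denote by
$E_\s$ the conditional expectation given $(\x_k,\ k\in\s)$. By independence, it
integrates out the $\x_k$ with $k\notin\s$. Thus
\[
E_\s T=g\Big(\sum_{k\in\s}\x_k\Big),\qquad\text{where}\quad
g(u)=E\,t_n\Big(u+\sum_{k\notin\s}\x_k\Big).
\]
The function $g$ is equivariant because $t_n$ is.\footnote{The points $u$ at
which the integral does not converge absolutely form a Borel set that is
invariant under $u\mapsto u+(c,\ldots,c)$ and, by Fubini's theorem, is null for
the law of $\sum_{k\in\s}\x_k$. On this set put $g(u)=u_1$.}
So the minimality of $t_{\s,n}$ gives $\var(t_{\s,n})\leq\var(E_\s T)$.

Now write $T-ET=D_1+\cdots+D_N$, where
\begin{equation}\label{eq:D}
D_k=E_{\{1,\ldots,k\}}T-E_{\{1,\ldots,k-1\}}T .
\end{equation}
The term $D_k$ depends only on $\x_1,\ldots,\x_k$ and vanishes when $\x_k$ is
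integrated out. Hence the $D_k$ are uncorrelated, and $E_\s D_k=0$ for
$k\notin\s$. Since a conditional expectation does not increase variance,
\begin{equation}\label{eq:core}
\var(t_{\s,n})\leq\var(E_\s T)=\var\Big(E_\s\sum_{k\in\s}D_k\Big)
\leq\sum_{k\in\s}\var(D_k).
\end{equation}
Add these inequalities over $|\s|=m$. Every $k$ lies in $\binom{N-1}{m-1}$ of
the sets, and $\sum_{k=1}^N\var(D_k)=\var(T)$, so the result is
\eqref{eq:main}.
\end{proof}

\noindent\emph{Remarks:}
\begin{enumerate}
\item Adding the inequalities \eqref{eq:core} with weights $\beta_\s\geq0$ such
that $\sum_{\s\ni k}\beta_\s\leq1$ for every $k$ gives
$\sum_\s\beta_\s\var(t_{\s,n})\leq\var(t_n)$. For populations with finite
variances this is the known balancedness of the distributed estimation game
(see Madiman \cite{Mad08}), which implies by duality that the game has a
nonempty core. Inequality \eqref{eq:core} exhibits a point of the core, namely
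$(\var(D_1),\ldots,\var(D_N))$.

\item Only the independence of the vectors $\x_1,\ldots,\x_N$ was used. The
coordinates within each of them may have any joint distribution.
\end{enumerate}

\section{Pooling samples}
\label{sec:combine}

Now let $\x_1,\ldots,\x_N$ be independent samples, of arbitrary sizes, from
$F_1(x-\theta),\ldots,F_N(x-\theta)$. Let $U_\s$ be the Pitman estimator from
the pooled sample $(\x_k,\ k\in\s)$, and let $T=U_{\{1,\ldots,N\}}$.

Suppose that $\var(T)<\infty$, and let $Z$ be a statistic with finite variance
that is invariant under common shifts of the observations. Then $T+\varepsilon
Z$ is equivariant for every real $\varepsilon$, and minimality forces
\begin{equation}\label{eq:orth}
\cov(T,Z)=0 .
\end{equation}

\begin{theorem}\label{thm:combine}
With the conventions $1/0=\infty$ and $1/\infty=0$, for any $1\leq m\leq N$,
\[
\frac1{\var(T)}\ \geq\ \frac{1}{\binom{N-1}{m-1}}
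\sum_{|\s|=m}\frac1{\var(U_\s)} .
\]
\end{theorem}

\begin{proof}
Since $v=\var(T)\leq\var(U_\s)$ for all $\s$, we may assume $0<v<\infty$.
Define $D_k$ by \eqref{eq:D}. If $\var(U_\s)<\infty$, then \eqref{eq:orth} with
$Z=U_\s-T$ and the relations $E_\s D_k=0$, $k\notin\s$, give
\[
v=\cov(T,U_\s)=\cov\Big(\sum_{k\in\s}D_k,\ U_\s\Big).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\frac{v^2}{\var(U_\s)}\leq\sum_{k\in\s}\var(D_k),
\end{equation}
which is also true when $\var(U_\s)=\infty$. The right hand sides, taken over
$|\s|=m$, add up to $\binom{N-1}{m-1}v$.
\end{proof}

\section{Monotonicity of $n\var(t_n)$ and the case of equality}
\label{sec:monot}

Here $t_n$ is the Pitman estimator from a sample of size $n$ from a single
population $F(x-\theta)$. For the case of equality, and only there, we use the
theorem of Kagan, Linnik and Rao \cite{KLR}: \emph{if $Y_1,\ldots,Y_N$,
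$N\geq3$, are independent and identically distributed with mean zero, and
$E(\bar Y\,|\,Y_1-\bar Y,\ldots,Y_N-\bar Y)=0$, then $Y_1$ is Gaussian.}

\begin{theorem}\label{thm:monot}
If $\var(t_n)<\infty$, then $(n+1)\var(t_{n+1})\leq n\var(t_n)$. When $n\geq2$,
the two sides are equal exactly when $F$ is Gaussian or $\var(t_n)=0$.
\end{theorem}

\begin{proof}
The inequality is Theorem~\ref{thm:combine} for $N=n+1$ samples of size one and
$m=n$. If $\var(t_n)=0$, both sides vanish. If $F$ is Gaussian, then $\bar x$ is
independent of the residuals and both sides equal the variance of $F$.

Conversely, let $n\geq2$ and $Nv=n\var(t_n)>0$, where $T=t_N$ and $v=\var(T)$.
Then \eqref{eq:CS} is an equality for every $\s$ with $n$ elements. For
$\s=\{2,\ldots,N\}$ this means that $T-D_1=(n/N)U_\s$. Thus the equivariant
estimator $NT-nU_\s$ is almost surely equal to $ND_1$, which is a function
$H(x_1)$ of one observation. It has mean zero and variance
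$N^2v-2Nnv+Nnv=Nv$.

By permuting the observations, every $Y_j=H(x_j)$ agrees almost surely with an
equivariant estimator. So does $\bar Y$, whose variance is $v$. Therefore
$\bar Y$ is a Pitman estimator and, by \eqref{eq:orth}, it is orthogonal to all
bounded functions of the invariant statistics $Y_j-Y_l$ and $W=x_1-Y_1$. By the
Kagan--Linnik--Rao theorem $Y_1$ is Gaussian, with variance $Nv>0$.

It remains to see that $W$ is constant. Fix a real $\rho$ and put
$f(\tau)=Ee^{i\tau Y_1}$ and $h(\tau)=Ee^{i\tau Y_1+i\rho W}$. The function $f$
is even and positive, and
\[
0=iN\,E\big\{\bar Y e^{i\tau(Y_1-Y_2)+i\rho W}\big\}
=h'(\tau)f(\tau)-h(\tau)f'(\tau).
\]
Hence $h(\tau)=f(\tau)h(0)$, that is, $Y_1$ and $W$ are independent. Since
$H(Y_1+W)=Y_1$ and $Y_1$ has a positive density, almost every value $w$ of $W$
satisfies $H(x)=x-w$ for Lebesgue almost all $x$. Only one $w$ can do so, and
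thus $x_1=Y_1+w$ is Gaussian.
\end{proof}

\noindent\emph{Remark.} The alternative $\var(t_n)=0$ is missing from
\cite[Theorem 4]{KYBM}, but it does occur for non-Gaussian $F$. Enumerate the
rationals in $(0,1)$ as $q_1,q_2,\ldots$, let $\xi_1,\xi_2,\ldots$ be
independent and uniform on $(0,1)$, and set $x_i=\sum_{j:\,q_j<\xi_i}4^{-j}$.
The base $4$ digits of $|x_1-x_2|$ show which rationals lie between $\xi_1$ and
$\xi_2$, and the sign of $x_1-x_2$ shows which of the two is larger. Hence
$x_1=\psi(x_1-x_2)$ almost surely for a Borel function $\psi$, and the
equivariant estimator $x_1-\psi(x_1-x_2)$ has variance zero. For this bounded,
nondegenerate population, $\var(t_n)=0$ for all $n\geq2$.

\section{Multivariate and polynomial extensions}
\label{sec:ext}

If the observations and $\theta$ lie in $\mathbb R^d$, the Pitman estimator has
the least covariance matrix, in the Loewner order, among equivariant estimators.
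Assume that the populations have finite second moments and read $\var$ as the
covariance matrix. The proof of Theorem~\ref{thm:convolve} then applies word for
word and gives \eqref{eq:main} in the Loewner order.

The proof also applies to the best estimators within any class of equivariant
estimators that is preserved by the averaging
\[
t\ \longmapsto\ g,\qquad g(u)=E\,t(u+\mathbf z),\qquad
\mathbf z=\sum_{k\notin\s}\x_k .
\]
Assume that the $F_k$ have finite moments of order $2p$. The equivariant
polynomials of degree at most $p$ form such a class, which proves
\eqref{eq:main} for the polynomial Pitman estimators
\cite[Theorem $1'$]{KYBM}.

Another such class consists of the estimators
$\bar u+b_0+\sum_{j=2}^p b_j\mu_j(u)$, where
$\mu_j(u)=n^{-1}\sum_i(u_i-\bar u)^j$. Indeed, $\mu_0=1$, $\mu_1=0$ and
\[
E\,\mu_j(u+\mathbf z)=\sum_{l=0}^j\binom jl\,\mu_l(u)\,E(z_1-\bar z)^{j-l}.
\]
So \eqref{eq:main} holds as well for the estimators $\tau_n^{(p)}$ of
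\cite[Section 7]{KYBM}, which are the best in this class.

\section{Discussion}
\label{sec:discuss}

The original proof of Theorem~\ref{thm:convolve} starts from the formula
$t_n=\bar x-E(\bar x\,|\,R)$ and writes each Pitman variance as the variance of
a sample mean minus that of a regression on residuals. This is why it needs
finite second moments. The regressions for the different $\s$ are then added
up. The variance of their sum is bounded below by enlarging the conditioning and
projecting on the residuals of the total sample. It is bounded above by the
variance drop lemma, whose proof uses the $2^N$ ANOVA components and the
Cauchy--Schwarz inequality.

The argument of Section~\ref{sec:convolve} runs in the opposite direction, from
the one estimator $t_n$ to a competitor for each $t_{\s,n}$. The sets $\s$ are
then handled one at a time, so covariances between overlapping sets, which the
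variance drop lemma serves to control, never arise. The residuals do not appear
either, and a telescoping sum of $N$ terms is all that remains.

\end{document}
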